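\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Id}{\mathrm{Id}}

\title{A Short Proof of the Block Comparison Theorem\\ for Gibbs Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rebeschini and van Handel extended the Dobrushin comparison theorem from
single sites to weighted, overlapping blocks. Their proof passes through a
continuous time scaling limit of Gibbs samplers. We prove the same theorem, in
full generality, by an extremal argument. Among all vectors that bound the
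difference of the two measures, we choose one that minimizes a suitable linear
cost. A single block update cannot lower this cost, and the resulting
inequality yields the theorem. The argument also gives the one-sided version
of the theorem under a weaker assumption.
\end{abstract}

\section{Introduction}

A probability measure on a large product space is usually accessible only
through its local behavior: one knows how to resample a few coordinates when
the others are given. It is then natural to ask whether two measures with
similar resampling rules have similar marginals, with an error that is
insensitive to the number of coordinates.

For rules that resample one site at a time, the answer is given by the
comparison theorem of Dobrushin \cite{Dob70}. Its standard proof is
F\"ollmer's method of estimates \cite{Fol82}; see also
\cite[Chapter 8]{Geo11}. An estimate is a vector that bounds the difference of
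the two measures site by site. One starts from a crude estimate and improves
it by repeated updates, a process studied in depth in \cite{RFS08}. For finite
binary systems, related bounds have been obtained by Stein's method
\cite{BN19,RR19}.

Single site conditions are often too demanding. Dobrushin and Shlosman
\cite{DS85} and Weitz \cite{Wei05} obtained much better uniqueness criteria by
resampling blocks, and Rebeschini and van Handel \cite[Theorem 2.4]{RvH14}
proved the corresponding comparison theorem. It allows arbitrary measurable
state spaces, interactions of infinite range, and infinitely many overlapping
blocks with nonsummable weights.

Blocks create a difficulty for the method of estimates. A single site update
changes one entry of an estimate, whereas a block update may improve some
entries and spoil others. The hypothesis controls only the combined effect of
all blocks, and one cannot average over all blocks when their total weight is
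infinite. The proof in \cite{RvH14} therefore compares Gibbs samplers that use
finitely many blocks, and then takes three limits: the time step tends to zero,
the truncation is removed, and the time horizon tends to infinity. Much of the
work lies in justifying these limits for powers of infinite matrices.

The purpose of this paper is to show that one update suffices. Rather than
improve an estimate repeatedly, we select an estimate of least cost. No finite
family of blocks can improve it. This fact is an inequality that is
\emph{linear} in the weights, so it extends to all blocks by monotone
convergence. For the right choice of cost, one cancellation then gives the
comparison bound. No Markov chain is run, and the scaling limit, the uniform
integrability arguments and the expansion of matrix powers in \cite{RvH14} are
not needed. The minimizer is found by extracting a diagonal subsequence.

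Several ingredients are borrowed. Estimates are taken from \cite{Fol82}, and
the effect of one update (Lemma \ref{lem:step}) is computed as in
\cite[Lemmas 3.3 and 3.5 and Corollary 3.6]{RvH14}. The observation that
resampling cannot improve an optimal \emph{coupling} goes back to
\cite{Dob70,DS85}; see \cite{DoSa23} for a recent account of those proofs.
What we add is to minimize over estimates, directly in infinite volume, with a
cost given by the resolvent of the influence matrix. This requires neither a
topology on the state spaces nor a measurable choice of couplings.

Section \ref{sec:results} fixes the notation and states the theorems. Section
\ref{sec:proofs} proves them, without relying on any of the works just cited.

\section{Main results}
\label{sec:results}

\subsection{Setting and notation}

We work in the setting of \cite{RvH14}.

\subsubsection*{Sites and configurations}

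The set of sites $I$ is at most countable. Each $i\in I$ carries a measurable
space $\bbS^i$ with a jointly measurable metric $\eta_i$. For $J\subseteq I$
put $\bbS^J=\prod_{i\in J}\bbS^i$, and let $\bbS=\bbS^I$. The restriction of
$x\in\bbS$ to $J$ is written $x^J$, and configurations on disjoint sets are
joined by juxtaposition.

\subsubsection*{Functions and kernels}

A function $f:\bbS\to\mathbb{R}$ is \emph{local} if it depends on finitely
many coordinates. It is \emph{quasilocal} if
$f(x^Ky^{I\setminus K})\to f(x)$ for all $x,y\in\bbS$ as the finite set $K$
increases to $I$. A \emph{test function} is a bounded measurable quasilocal
function. We write
\[
 \delta_if:=\sup\bigg\{\frac{|f(x)-f(z)|}{\eta_i(x_i,z_i)}:
 x,z\text{ differ exactly at }i\bigg\}.
\]
For finite $J$, a transition kernel $\gamma$ from $\bbS$ to $\bbS^J$ is
\emph{quasilocal} if $x\mapsto\gamma_x\varphi$ is quasilocal for each bounded
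measurable $\varphi$ on $\bbS^J$. A probability measure $\rho$ is
\emph{$\gamma$-invariant} if $\omega^Jx^{I\setminus J}$ has law $\rho$ under
$\rho(dx)\gamma_x(d\omega^J)$.

The outer integral $\int^*\varphi\,d\rho$ of a function $\varphi\ge0$ is the
infimum of $\int\psi\,d\rho$ over measurable $\psi\ge\varphi$ with values in
$[0,\infty]$. It is attained by the pointwise infimum of a minimizing
sequence.

\subsubsection*{Matrices}

Vectors and matrices are indexed by $I$ and have entries in $[0,\infty]$, with
$0\cdot\infty=0$. Their products are associative by Tonelli's theorem.
Inequalities and limits are entrywise. We regard
$\delta f=(\delta_if)_{i\in I}$ as a row vector, so that
$\delta f\,b=\sum_i\delta_if\,b_i$ for a column vector $b$.

\subsection{Main result}

Fix probability measures $\rho,\tilde\rho$ on $\bbS$ and a family $\cJ$ of
finite subsets of $I$, called \emph{blocks}.

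\begin{defn}
\label{def:rule}
A \emph{coupled update rule} assigns to each $J\in\cJ$:
\begin{enumerate}
\item transition kernels $\gamma^J,\tilde\gamma^J$ from $\bbS$ to $\bbS^J$
such that $\rho$ is $\gamma^J$-invariant and $\tilde\rho$ is
$\tilde\gamma^J$-invariant;
\item a coupling $Q^J_{x,z}$ of $\gamma^J_x$ and $\gamma^J_z$ whenever $x,z$
differ at exactly one site;
\item a coupling $\hat Q^J_x$ of $\gamma^J_x$ and $\tilde\gamma^J_x$ for each
$x$.
\end{enumerate}
The couplings need not depend measurably on $x$ and $z$.
\end{defn}

Given such a rule and weights $w_J>0$, let $W$ be the diagonal matrix with
entries $W_{ii}:=\sum_{J\ni i}w_J$, and put
\begin{gather*}
 R_{ij}:=\sup\bigg\{
 \frac{\sum_{J\ni i}w_J\,Q^J_{x,z}\eta_i}{\eta_j(x_j,z_j)}:
 x,z\text{ differ exactly at }j\bigg\},\\
 a_i:=\sum_{J\ni i}w_J\int^*\tilde\rho(dx)\,\hat Q^J_x\eta_i,
 \qquad c_i:=(\rho\otimes\tilde\rho)\eta_i.
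\end{gather*}
When $W\le\Id$, the matrix $V:=\Id-W+R$ is nonnegative and dominates $R$.

\begin{theorem}[{\cite[Theorem 2.4]{RvH14}}]
\label{thm:main}
Suppose that $\cJ$ covers $I$, that each $\gamma^J$ is quasilocal, and that
\begin{equation}
\label{eq:hyp}
 W_{ii}\le1\quad\text{and}\quad\lim_{n\to\infty}(V^nc)_i=0
 \qquad\text{for all }i\in I.
\end{equation}
Let $D:=\sum_{n\ge0}(W^{-1}R)^n$. Then every test function $f$ with
$\delta_if<\infty$ for all $i$ satisfies
\begin{equation}
\label{eq:concl}
 |\rho f-\tilde\rho f|\le\sum_{i,j\in I}\delta_if\,D_{ij}\,W_{jj}^{-1}a_j.
\end{equation}
\end{theorem}

\begin{remark}
\label{rem:finite}
In \cite{RvH14}, the limit in \eqref{eq:hyp} is treated as a limit of real
numbers: the proof of Proposition 3.8 there uses
$\sup_{n\ge0}(V^nc)_i<\infty$. With this reading, our proof is complete at the
end of section \ref{sec:mainproof}. The statement also makes sense if some
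initial terms $(V^nc)_i$ are infinite, and section \ref{sec:infinite} shows
that it remains true in that case.
\end{remark}

\subsection{A one-sided comparison theorem}

In models with a time direction, one prefers updates that ignore the future.
Let $\tau:I\to\mathbb{Z}$, and write $I_k=\{\tau=k\}$ and
$I_{\le k}=\{\tau\le k\}$. In a \emph{one-sided coupled update rule}, each
block $J$ lies in some $I_k$, and Definition \ref{def:rule} holds for this
block with $\rho,\tilde\rho$ replaced by their marginals on
$\bbS^{I_{\le k}}$. As in \cite{RvH14}, $\hat Q^J$ is now taken to be a
transition kernel. We define $W,R,a$ as before, with $R_{ij}=0$ if
$\tau(j)>\tau(i)$.

\begin{theorem}
\label{thm:oneside}
Theorem \ref{thm:main} remains valid for a one-sided coupled update rule,
provided that $V^nc$ has finite entries for every $n\ge0$.
\end{theorem}

This contains \cite[Theorem 2.12]{RvH14}, where the additional assumption is
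that $Dc$ has finite entries. Indeed, $V^n\le(\Id+W^{-1}R)^n\le2^nD$.

\section{Proofs}
\label{sec:proofs}

Throughout, $\mu:=\rho-\tilde\rho$. In sections \ref{sec:est} and
\ref{sec:principle} we assume only that $W\le\Id$ and that the kernels
$\gamma^J$ are quasilocal. In particular, $\cJ$ need not cover $I$.

\subsection{Estimates}
\label{sec:est}

If $f$ is a test function and $Q$ is a coupling of probability measures
$\nu,\nu'$ on $\bbS$, then
\begin{equation}
\label{eq:couple}
 |\nu f-\nu'f|\le\sum_{i\in I}\delta_if\,Q\eta_i.
\end{equation}
Indeed, changing the coordinates in a finite set $K$ one at a time gives
$|f(x^Kz^{I\setminus K})-f(z)|\le\sum_i\delta_if\,\eta_i(x_i,z_i)$. Now let
$K\uparrow I$ and integrate.

\begin{defn}
A column vector $b$ is an \emph{estimate} if $|\mu g|\le\delta g\,b$ for all
test functions $g$. Given a row vector $u$, we call $b$ a
\emph{$u$-estimate} if this holds for all test functions with $\delta g\le u$.
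\end{defn}

By \eqref{eq:couple}, $c$ is an estimate. By scaling, a $u$-estimate applies
whenever $\delta g$ is bounded by a finite multiple of $u$. In both
definitions it suffices to consider local $g$: for fixed $y$, the functions
$g_K(x)=g(x^Ky^{I\setminus K})$ satisfy $\delta g_K\le\delta g$, and
$\mu g_K\to\mu g$ by bounded convergence.

The following lemma describes the effect of one update. For a finite nonempty
family $F\subseteq\cJ$, let $s=\sum_{J\in F}w_J$, and define $W^F$ in the same
way as $W$ but using only the blocks in $F$. Note that $W^F\le s\,\Id$.

\begin{lem}
\label{lem:step}
Suppose that $uR\le Cu$ for some $C<\infty$. If $b$ is a $u$-estimate, then so
is
\[
 (\Id-s^{-1}W^F)\,b+s^{-1}(Rb+a).
\]
\end{lem}

\begin{proof}
Let $g$ be a local test function with $\delta g\le u$. Put
\[
 Gg(x):=\frac1s\sum_{J\in F}w_J\int\gamma^J_x(d\omega^J)\,
 g(\omega^Jx^{I\setminus J}),
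\]
and define $\tilde Gg$ likewise from $\tilde\gamma^J$. By invariance,
\begin{equation}
\label{eq:split}
 \mu g=\mu(Gg)+\tilde\rho(Gg-\tilde Gg).
\end{equation}
Once $K$ contains the sites on which $g$ depends, substituting
$x^Ky^{I\setminus K}$ for $x$ in $Gg(x)$ affects the kernels but not the
integrands. As the kernels are quasilocal, $Gg$ is a test function.

Let $x,z$ differ exactly at $j$. Applying \eqref{eq:couple} to each term of
$Gg$, with the coupling $Q^J_{x,z}$ inside $J$, we find
\begin{align*}
 s\,|Gg(x)-Gg(z)|
 &\le\sum_{J\in F}w_J\Big\{\mathbf{1}_{j\notin J}\,\delta_jg\,\eta_j(x_j,z_j)
   +\sum_{i\in J}\delta_ig\,Q^J_{x,z}\eta_i\Big\}\\
 &\le\big\{(s-W^F_{jj})\,\delta_jg+(\delta g\,R)_j\big\}\,\eta_j(x_j,z_j).
\end{align*}
Hence $\delta(Gg)\le\delta g\,(\Id-s^{-1}W^F+s^{-1}R)\le(1+C/s)u$. Since $b$
is a $u$-estimate,
\[
 |\mu(Gg)|\le\delta g\,(\Id-s^{-1}W^F+s^{-1}R)\,b.
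\]
The couplings $\hat Q^J_x$ give in the same way
\[
 s\,|Gg(x)-\tilde Gg(x)|\le
 \sum_{J\in F}w_J\sum_{i\in J}\delta_ig\,\hat Q^J_x\eta_i.
\]
Replace each $\hat Q^J_x\eta_i$ by a measurable majorant that attains its
outer integral. Integration yields
$\tilde\rho|Gg-\tilde Gg|\le s^{-1}\delta g\,a$, and the claim follows from
\eqref{eq:split}.
\end{proof}

\subsection{General comparison principle}
\label{sec:principle}

If all blocks could be updated at once, we would expect to pass from an
estimate $b$ to the estimate $Vb+a$. The next result provides an implicit
version of this step, in which $V$ acts on the new vector.

\begin{prop}
\label{prop:key}
Let $b$ be an estimate and let $0<\theta<1$. Then every vector $h$ such that
\begin{equation}
\label{eq:super}
 \theta(Vh+a)+(1-\theta)b\le h
\end{equation}
is an estimate.
\end{prop}

\begin{proof}
Let $f$ be a test function, where we may assume $\delta f\,h<\infty$. Define
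\[
 u:=\sum_{n\ge0}\theta^n\,\delta f\,V^n,
 \qquad\text{so that}\qquad u=\delta f+\theta uV.
\]
Iterating \eqref{eq:super} gives
$\sum_n\theta^nV^n\{\theta a+(1-\theta)b\}\le h$, and therefore
\begin{equation}
\label{eq:budget}
 \theta\,ua+(1-\theta)\,ub\le\delta f\,h<\infty.
\end{equation}

We first show that some $u$-estimate $e$ minimizes the cost $ue$. Since
$ub<\infty$, there is a minimizing sequence $(e^k)$ of finite cost. Along a
diagonal subsequence, it converges to some $e\in[0,\infty]^I$. If $u_i=\infty$
then $e^k_i=0$ for all $k$, so $v_ie^k_i\to v_ie_i$ for every $v\le u$ and
every $i$. The bound $|\mu g|\le\delta g\,e^k$ thus passes to the limit for
local $g$ with $\delta g\le u$. Hence $e$ is a $u$-estimate, and its cost is
minimal by Fatou's lemma. In particular, $ue\le ub<\infty$.

As $uR\le uV\le u/\theta$, we can apply Lemma \ref{lem:step} to $e$. The new
$u$-estimate costs at least $ue$, which means that
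\[
 uW^Fe\le uRe+ua.
\]
Let $F\uparrow\cJ$, using monotone convergence, and add $u(\Id-W)e$ to both
sides. We obtain $ue\le uVe+ua$. Averaging this with $ue\le ub$ gives
\[
 \delta f\,e+\theta\,uVe=ue\le\theta\,uVe+\theta\,ua+(1-\theta)\,ub.
\]
The term $\theta\,uVe\le ue$ is finite and can be cancelled. Since
$\delta f\le u$, we conclude from \eqref{eq:budget} that
$|\mu f|\le\delta f\,e\le\delta f\,h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:mainproof}

Define
\[
 d:=DW^{-1}a,\qquad A_\theta:=(1-\theta)\sum_{n\ge0}\theta^nV^n.
\]
Splitting off the first term of each series shows that
\begin{equation}
\label{eq:ident}
 Rd+a=Wd,\qquad Vd+a=d,\qquad \theta VA_\theta+(1-\theta)\Id=A_\theta.
\end{equation}
Thus $h=d+A_\theta c$ satisfies \eqref{eq:super} with $b=c$, and Proposition
\ref{prop:key} gives
\begin{equation}
\label{eq:abel}
 |\mu f|\le\delta f\,(d+A_\theta c)
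\end{equation}
for every test function $f$.

Suppose that the terms $(V^nc)_i$ in \eqref{eq:hyp} are finite, as in Remark
\ref{rem:finite}. As they tend to zero, so do their Abel means
$(A_\theta c)_i$ when $\theta\uparrow1$. For local $f$ with finite $\delta f$,
we obtain $|\mu f|\le\delta f\,d$, which is \eqref{eq:concl}. For quasilocal
$f$, apply this to $f_K$ and let $K\uparrow I$. \qed

\subsection{Infinite initial terms}
\label{sec:infinite}

We now allow some of the terms in \eqref{eq:hyp} to be infinite. They can be
discarded one at a time, by applying Proposition \ref{prop:key} to a slightly
larger system.

\begin{lem}
\label{lem:tail}
Under the assumptions of Theorem \ref{thm:main}, let
$r^m:=\sum_{n\ge m}2^{-n}V^nc$. Then $d+r^m$ is an estimate for every
$m\ge0$.
\end{lem}

Since $r^m\le2\sup_{n\ge m}V^nc\to0$, the lemma gives \eqref{eq:concl} for
local $f$, and then for quasilocal $f$ as above.

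\begin{proof}
The case $m=0$ follows from \eqref{eq:abel} with $\theta=\frac12$. Assume that
$d+r^m$ is an estimate. Let $f$ be a local test function and put $p=\delta f$.
It suffices to show that $pr^{m+1}<\infty$ implies $|\mu f|\le pd$.

The numbers $pV^nc$ are then finite for $n>m$. They tend to zero by
\eqref{eq:hyp}, because the set $K=\{j:p_j>0\}$ is finite and a finite term
$p_j(V^nc)_j$ with $p_j=\infty$ must vanish. Consequently $pV^kr^m$ is finite
for $k\ge1$ and tends to zero, so that
\begin{equation}
\label{eq:shift}
 pVA_\theta r^m\to0\quad\text{as }\theta\uparrow1.
\end{equation}

Fix $M>2\sup|f|$. For each $j\in K$ adjoin a new site $j'$, with state space
$\bbS^j$ and metric $\min(p_j\eta_j,M)$. Transport $\rho,\tilde\rho$ to the
enlarged space by $x\mapsto(x,x^K)$. Add $j'$ to each block that contains $j$,
and let all kernels and couplings write at $j'$ the value that they write at
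$j$. The kernels do not read the new sites, so for configurations that differ
at a new site we use the diagonal coupling. This defines a coupled update rule
with quasilocal kernels. For $i,l\in I$ and $j\in K$, its coefficients satisfy
\begin{align*}
 W'_{ii}&=W_{ii}, & R'_{il}&=R_{il}, & a'_i&\le a_i,\\
 W'_{j'j'}&=W_{jj}, & R'_{j'l}&\le p_jR_{jl}, & a'_{j'}&\le p_ja_j,
\end{align*}
and the columns of $R'$ at the new sites are zero.

Freezing the new coordinates changes a test function $g$ by at most
$M\sum_{j\in K}\delta_{j'}g$. Hence the vector $b$ that equals $d+r^m$ on $I$
and $2M$ on the new sites is an estimate for the enlarged system. Put
\[
 h:=d+A_\theta r^m\ \text{ on }I,\qquad
 h_{j'}:=W_{jj}^{-1}\{p_j(Rh+a)_j+2M(1-\theta)\}.
\]
Then \eqref{eq:super} holds for the enlarged system. On $I$ this follows from
\eqref{eq:ident}, and at $j'$ the left side is at most
$(1-W_{jj})h_{j'}+W_{jj}h_{j'}$. So $h$ is an estimate.

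The function $f$ depends only on $x^K$. Evaluating it at the new coordinates
gives a function $f'$ with the same two expectations as $f$, with
$\delta_{j'}f'\le1$, and with $\delta_if'=0$ for $i\in I$. Using $Rd+a=Wd$ and
$R\le V$, we obtain
\[
 |\mu f|\le\sum_{j\in K}h_{j'}\le
 pd+\{pVA_\theta r^m+2M(1-\theta)\}\sum_{j\in K}W_{jj}^{-1}.
\]
It remains to let $\theta\uparrow1$ and use \eqref{eq:shift}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:oneside}}

Say that a vector is an \emph{estimate up to time $k$} if its restriction to
$I_{\le k}$ is an estimate for the marginals of $\rho,\tilde\rho$ on
$\bbS^{I_{\le k}}$. Fix $0<\theta<1$ and $l\in\mathbb{Z}$, let $c^{\le l}$
equal $c$ on $I_{\le l}$ and zero elsewhere, and put
\[
 h:=d+3A_\theta c+(1-\theta)^{-1}A_\theta c^{\le l}.
\]
As $h\ge c^{\le l}$, this is an estimate up to time $l$. Moreover,
\eqref{eq:ident} gives
\begin{equation}
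\label{eq:super3}
 \theta(Vh+a)+3(1-\theta)c\le h.
\end{equation}

Suppose that $h$ is an estimate up to time $k-1$. Let $b$ equal $h$ on
$I_{\le k-1}$ and $3c$ on $I_k$. We check that $b$ is an estimate up to time
$k$, following \cite[Lemma 3.11]{RvH14}. For a test function $g$ on
$\bbS^{I_{\le k}}$, freezing the coordinates in $I_k$ at $y$ gives
\[
 |\mu g|\le\sum_{i\in I_{\le k-1}}\delta_ig\,h_i+
 \sum_{i\in I_k}\delta_ig\int(\rho+\tilde\rho)(dx)\,\eta_i(x_i,y_i).
\]
Now integrate against $\rho(dy)$, and note that
$(\rho\otimes\rho)\eta_i\le2c_i$ by the triangle inequality.

We apply Proposition \ref{prop:key} on $\bbS^{I_{\le k}}$, using only the
blocks contained in $I_k$. On $I_k$, condition \eqref{eq:super} is
\eqref{eq:super3}. The earlier sites belong to none of these blocks, so there
it reads $\theta h_i+(1-\theta)h_i\le h_i$. Thus $h$ is an estimate up to time
$k$. By induction, $|\mu f|\le\delta f\,h$ for every local test function $f$.

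By assumption $A_\theta c$ has finite entries, so $A_\theta c^{\le l}\to0$ as
$l\to-\infty$ by dominated convergence. Letting $l\to-\infty$ and then
$\theta\uparrow1$, we conclude as in section \ref{sec:mainproof}. \qed

\end{document}
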